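\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RobustCF}{\textsc{RobustCF}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\title{Adversarially Robust $L_p$ Estimation via Rotations of the Unit Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
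In 2024, Woodruff and Zhou showed that for $p\in[1,2]$, the $L_p$ norm of an adaptively chosen turnstile stream of length $m$ can be tracked within a factor of $1+\eps$ in roughly $m^c$ space, for an explicit constant $c\ge\frac13$. Gribelyuk, Lin, Woodruff, Yu, and Zhou have since reduced the space to polylogarithmic, by a recursion that performs kernel ridge regression in an implicit Hilbert space. In this work, we give a short proof of the polylogarithmic bound, and hence of the theorem of Woodruff and Zhou. Our algorithm stores points of the complex unit disk on a fixed dyadic schedule. It rotates them at each update, and shifts them when two neighboring averages disagree. Robustness follows from one potential argument and one union bound. The only outside tools are Hoeffding's inequality, $p$-stable random variables, and Nisan's generator.
\end{abstract}

\section{Introduction}
The analysis of a randomized sketch usually assumes that the input is independent of the sketch. This assumption fails once the source of the data can read the estimates and react to them. We study how to estimate norms in small space in the presence of such feedback.

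\paragraph{The streaming model of computation.}
A turnstile stream consists of $m$ updates $(i_t,\Delta_t)\in[n]\times\{\pm1\}$ to a vector $f\in\Z^n$ that is initially zero. Update $t$ adds $\Delta_t$ to coordinate $i_t$, and we call the resulting vector $f^{(t)}$. We wish to estimate the moment $F_p(f)=\sum_i|f_i|^p$, or equivalently the norm $\|f\|_p=F_p(f)^{1/p}$. If the stream is fixed in advance and $p\in(0,2]$, polylogarithmic space is enough~\cite{Ind06,KNW10}.

\paragraph{Adversarially robust streaming model.}
In the model of \cite{BJWY22}, the algorithm announces an estimate after every update. A computationally unbounded adversary chooses each update as a function of its own coins and of all earlier estimates. The algorithm may draw new random bits at any time. These bits are hidden from the adversary, and any that are kept count toward the space. An algorithm is \emph{adversarially robust} with failure probability $\delta$ if, against every adversary, all $m$ estimates are correct with probability at least $1-\delta$.

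\paragraph{Dense-sparse tradeoffs.}
Differential privacy gives robust $L_p$ estimation in roughly $\sqrt m$ space~\cite{HKM20}. Ben-Eliezer, Eden, and Onak~\cite{BEO22} lowered this to $m^{p/(2p+1)}$ for $p\in[1,2]$ by treating sparse and dense vectors separately. Woodruff and Zhou then improved the exponent for $p\in(1,2)$.

\begin{theorem}[\cite{WZ24}]
\label{thm:wz}
For $p\in[1,2]$, put $c=\frac{24p^2-23p+4}{(4p-3)(12p+3)}$. Then $\bigO{m^c}\cdot\poly\left(\frac1\eps,\log(nm)\right)$ bits of space suffice to report, with high probability, a $(1+\eps)$-approximation to $\|f^{(t)}\|_p$ after every update of an adversarial turnstile stream of length $m$.
\end{theorem}

Their proof combines sparse recovery, deterministic heavy hitters, a robust CountSketch, $L_0$ estimation, a level-set estimator for the tail of $f$, and differential privacy.

\paragraph{Estimators, correctors, and learners.}
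Gribelyuk, Lin, Woodruff, Yu, and Zhou removed the factor $m^c$, first for $p=2$~\cite{GLW26a} and then for all $p\in[0,2]$~\cite{GLW26b}. In their framework, an old sketch checks the answers of a younger one, and each mistake improves a learned approximation of the past. The construction is recursive, and in \cite{GLW26a} a new block starts whenever the learner above it changes. For $p<2$, the learner lives in a Hilbert space into which the algorithm cannot explicitly map its input. It is therefore maintained by kernel ridge regression on estimated inner products. More recently, \cite{GLL26} obtained a nearly optimal dependence on $\eps$ for $p=2$ from a new mechanism for adaptive data analysis. All of these arguments are considerably more involved than the one for oblivious streams, which leads to our question:
\begin{quote}
Does adversarially robust $L_p$ estimation on turnstile streams have a short proof that uses only the tools of the oblivious setting?
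\end{quote}

\subsection{Our Contributions}
We give such a proof. It handles adaptivity once, in a statement that involves neither norms nor $p$.

\paragraph{Characteristic functions.}
We consider the following quantity.

\begin{definition}[Explicit distributions and characteristic functions]
A distribution $\mu$ on $\Z_N^n$ is \emph{$s$-explicit} if $\log(nN)\le s$, a draw $a\sim\mu$ is determined by a uniform seed of $s$ bits, and each coordinate of $a$ can be computed from the seed in $\poly(s)$ space. The (real) \emph{characteristic function} of $\mu$ is
\[\phi_\mu(f)=\E_{a\sim\mu}\left[\cos\frac{2\pi\langle a,f\rangle}{N}\right].\]
\end{definition}

\begin{restatable}{theorem}{thmcf}
\label{thm:cf}
Let $\mu$ be $s$-explicit and let $\alpha,\delta\in(0,1)$. There is an adversarially robust algorithm with failure probability $\delta$ that estimates $\phi_\mu(f^{(t)})$ within additive error $\alpha$ for all $t\in[m]$, using $\frac{1}{\alpha^4}\cdot\poly\left(s,\log\frac{m}{\alpha\delta}\right)$ bits of space.
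\end{restatable}

\paragraph{Moment estimation.}
Taking $\mu$ to be a discretized $p$-stable distribution gives our main result.

\begin{restatable}{theorem}{thmlp}
\label{thm:lp}
Fix $p\in(0,2]$ and let $\eps,\delta\in(0,1)$. There is an adversarially robust algorithm with failure probability $\delta$ that outputs a value in $(1\pm\eps)\cdot F_p(f^{(t)})$ for all $t\in[m]$, using $\frac{1}{\eps^4}\cdot\polylog\left(\frac{nm}{\eps\delta}\right)$ bits of space.
\end{restatable}

Theorem~\ref{thm:lp} implies Theorem~\ref{thm:wz} in full, with $m^c$ replaced by $1$. We stress that polylogarithmic space was first achieved in \cite{GLW26a,GLW26b}, and that for $p=2$ the bound of \cite{GLL26} is better than ours. Our contribution is the algorithm and its proof. They use no differential privacy, heavy hitters, regression, or inner product estimation, and both the blocks and the step size are fixed before the stream begins.

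\subsection{Technical Overview}
If $X$ has independent $p$-stable coordinates, then $\cos(R^{-1/p}\langle X,f\rangle)$ has mean $e^{-F_p(f)/R}$. An additive estimate of this mean at a scale $R\approx F_p(f)$ is a multiplicative estimate of $F_p(f)$. This is the log-cosine estimator of Kane, Nelson, and Woodruff~\cite{KNW10}; see also \cite{GK10}, which searches over geometric scales as we do. Our task is thus to track the mean of the function $g_0(a)=\omega^{\langle a,f\rangle}$, where $\omega=e^{2\pi\sqrt{-1}/N}$. This function takes values in the unit disk, and a stream update simply rotates each value.

\paragraph{A chain of surrogates.}
A sample of vectors $a$ drawn at the start of the stream can follow $g_0$, but the adversary may overfit to it if we keep revealing its average. A sample drawn later is fresh, but it has missed part of the stream and cannot evaluate $g_0$. It can, however, evaluate a surrogate $g_1$ that starts at zero and undergoes the same rotations as $g_0$. Whenever the two averages disagree, we add a small constant to $g_1$ and project back to the disk. Rotations preserve $\E|g_0-g_1|^2$ and each correction decreases it. Hence there are few corrections, and so the older sample reveals little. We protect $g_1$ in the same way by a surrogate $g_2$ that restarts twice as often, and so on. After $\log m$ levels, the surrogate restarts at every update. It is then a constant function, and this constant is our output.

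\paragraph{Simultaneous corrections.}
The one difficulty is that correcting $g_j$ moves the target of $g_{j+1}$, which could undo the progress of all later levels. We avoid this by applying \emph{the same correction to all of $g_j,g_{j+1},\ldots$ at once}. A correction is a $1$-Lipschitz map of the disk, so it cannot increase the distance between two functions that both receive it. Each pair of neighboring levels can therefore be analyzed by itself, with no recursion.

\paragraph{Relation to previous techniques.}
The idea of letting older sketches correct younger ones, with a squared Hilbert distance bounding the number of corrections, is due to \cite{GLW26a}, and \cite{GLW26b} first used a Hilbert embedding to extend it to $p<2$. Mistake bounds play the same role in private query answering~\cite{RR10,HR10}. The work \cite{GLL26} compares neighboring predictions along a chain of samples, and its $F_2$ algorithm uses a binary tree whose child states survive parent updates through rescaling. Truncated additive steps with a quadratic potential appear in \cite{TTV09}. Our union bound is the description length argument of \cite{DFH15}, known in streaming as computation paths~\cite{BJWY22} and used similarly in \cite{GLW26a}. What we add is to learn the bounded function $\omega^{\langle a,f\rangle}$ pointwise, and to correct all later levels by a single $1$-Lipschitz map.

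\subsection{Preliminaries}
We write $[n]=\{1,\ldots,n\}$, and high probability means $1-\frac{1}{\poly(nm)}$. By padding, we assume that $n\ge2$ and that $m=2^H$ for an integer $H\ge1$. Hidden constants may depend on the fixed parameter $p$, and elementary functions are evaluated to $b$ bits in $\poly(b)$ space.

Let $\mathbb D=\{z\in\mathbb C:|z|\le1\}$ and $\Pi(z)=z/\max(1,|z|)$. The map $\Pi$ is the nearest-point projection onto the convex set $\mathbb D$, so it fixes $\mathbb D$ and satisfies
\begin{equation}
\label{eq:lip}
|\Pi(z)-\Pi(w)|\le|z-w|\qquad\text{for all }z,w\in\mathbb C.
\end{equation}

\begin{theorem}[Hoeffding's inequality, \cite{Hoe63}]
\label{thm:hoeffding}
The average of $k$ independent random variables with values in $[-1,1]$ differs from its mean by more than $\lambda>0$ with probability at most $2e^{-k\lambda^2/2}$.
\end{theorem}

\section{Adversarially Robust Characteristic Function Estimation}
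\label{sec:cf}
This section proves Theorem~\ref{thm:cf}. For each $0\le j\le H$, split the rounds $1,\ldots,m$ into $2^j$ consecutive intervals of equal length, called the \emph{level-$j$ blocks}. There are $2m-1$ blocks in all. We set
\[\eta=\frac{1}{\lceil(3H+2)/\alpha\rceil},\qquad Q=\frac1{\eta^2},\qquad T=3mQ,\qquad k=\left\lceil\frac{8}{\eta^2}\left(4Q\ln(5T)+\ln\frac{4m}{\delta}\right)\right\rceil.\]

Level $j$ has a function $g_j:\Z_N^n\to\mathbb D$ and a \emph{sample} $S_j$ of $k$ independent draws from $\mu$. Algorithm~\ref{alg:cf} defines $g_j(a)$ for every $a$, but it stores only the seeds of $S_j$ and the values $g_j(a)$ for $a\in S_j$. This is possible because all operations are pointwise. At every moment, $y_j$ denotes the average of the real parts of the $k$ values stored at level $j$. Recall that $\omega=e^{2\pi\sqrt{-1}/N}$.

\begin{algorithm}[!htb]
\caption{\RobustCF: adversarially robust estimation of $\phi_\mu$}
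\label{alg:cf}
\begin{algorithmic}[1]
\State Set $g_0\equiv1$ and draw a sample $S_0$
\For{each round $t$, with update $(i_t,\Delta_t)$}
\For{each $j\in[H]$ such that a level-$j$ block begins at $t$}
\State Set $g_j\equiv0$ and replace $S_j$ by a fresh sample \Comment{Reset}
\EndFor
\State $g_j(a)\gets\omega^{\Delta_ta_{i_t}}\cdot g_j(a)$ for $j=0,\ldots,H$ \Comment{Rotation}
\While{$|y_{j-1}-y_j|>3\eta$ for some $j\in[H]$} \Comment{Check}
\State Take the least such $j$ and let $\sigma=\sign(y_{j-1}-y_j)$
\State $g_\ell(a)\gets\Pi(g_\ell(a)+\sigma\eta)$ for $\ell=j,\ldots,H$ \Comment{Level-$j$ correction}
\EndWhile
\State Output the value of the constant function $g_H$
\EndFor
\end{algorithmic}
\end{algorithm}

The output is well defined. Indeed, $g_H$ is reset in every round and is still zero after the rotation. It is therefore always a constant function, whose value is an integer multiple of $\eta$ in $[-1,1]$, and we store this value exactly.

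A \emph{check} is one evaluation of the while condition. We number the checks consecutively over the whole stream and abort if more than $T$ are needed. Each rotation or correction of a stored value is computed deterministically within error $\frac{\eta}{2T}$. These operations are $1$-Lipschitz and there is one per check, so at every check,
\begin{equation}
\label{eq:round}
\Big|y_j-\frac1k\sum_{a\in S_j}\re g_j(a)\Big|\le\frac\eta2.
\end{equation}

For a function $g$, write $\mu(g)=\E_{a\sim\mu}[\re g(a)]$. We call a check \emph{accurate} if at that moment $|y_j-\mu(g_j)|\le\eta$ for all $0\le j\le H$. Our first lemma says that accurate checks cause few corrections.

\begin{lemma}
\label{lem:few}
Suppose the first $\tau$ checks are accurate. Then for each $j\in[H]$, they trigger at most $Q$ level-$j$ corrections in each level-$j$ block. Moreover, $\tau<T$.
\end{lemma}
\begin{proof}
Fix a level-$j$ block and consider the potential
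\[\Phi=\E_{a\sim\mu}\left[|g_{j-1}(a)-g_j(a)|^2\right].\]
After the resets that open the block, $g_j\equiv0$ and so $\Phi\le1$. Since the blocks are nested, neither function is reset again during the block. A rotation multiplies $g_{j-1}(a)$ and $g_j(a)$ by the same number of modulus one, so it preserves $\Phi$. A correction of level greater than $j$ changes neither function. A correction of level less than $j$ applies the same map to both, so by \eqref{eq:lip} it does not increase $\Phi$.

Now consider a level-$j$ correction triggered by an accurate check, and let $h=g_{j-1}-g_j$ just before it. As $\sigma(y_{j-1}-y_j)>3\eta$, accuracy gives $\sigma\mu(h)>\eta$. Since $\Pi$ fixes $g_{j-1}(a)$, inequality \eqref{eq:lip} bounds the new potential by
\[\E_{a\sim\mu}\left[|h(a)-\sigma\eta|^2\right]=\Phi-2\eta\sigma\mu(h)+\eta^2\le\Phi-\eta^2.\]
Because $\Phi\ge0$, this happens at most $1/\eta^2=Q$ times in the block.

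Finally, each check either triggers a correction or ends a round, so $\tau\le(2m-2)Q+m<T$.
\end{proof}

A sample affects the run only through the corrections at two levels. There are too few of these for the adversary to overfit.

\begin{lemma}
\label{lem:acc}
Against any adversary, all checks are accurate with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
Imagine that the samples of all $2m-1$ blocks are drawn in advance. Fix a block $B$, and let $j$ be its level and $S$ its sample. Let $\mathcal E_B$ be the event that some check is inaccurate, that the first such check occurs during $B$, and that $|y_j-\mu(g_j)|>\eta$ at that check. By a union bound over the blocks, it is enough to show $\Pr[\mathcal E_B]\le\frac{\delta}{2m}$. Condition on the coins of the adversary and on all samples except $S$. The run is then a function of $S$, which still consists of $k$ independent draws from $\mu$.

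When $\mathcal E_B$ occurs, let $\tau$ be the number of the first inaccurate check. The \emph{transcript} consists of $\tau$ and a list giving the check number, level, and sign of each correction of level $j$ or $j+1$ made during $B$ before check $\tau$. Apply Lemma~\ref{lem:few} to the first $\tau-1$ checks. It shows that $\tau\le T$ and that the list has at most $3Q$ entries, because $B$ contains at most two blocks of level $j+1$. Hence there are at most $T(4T+1)^{3Q}\le(5T)^{4Q}$ possible transcripts.

Given the transcript, we can replay the run up to check $\tau$ without knowing $S$. The sample $S$ is not used before $B$. During $B$ it is used only to compute $y_j$, which enters the while condition only at the indices $j$ and $j+1$. At a listed check, we make the listed correction. At an unlisted check, the least violating index, if there is one, is neither $j$ nor $j+1$, so we find the right action by ignoring these two indices. The replay thus recovers, step by step, the functions $g_0,\ldots,g_H$, the values stored at the other levels, the outputs, and therefore the updates of the adversary.

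In particular, the transcript determines the function $g_j$ at check $\tau$. So there is a family $\mathcal G$ of at most $(5T)^{4Q}$ functions into $\mathbb D$, not depending on $S$, that contains this function whenever $\mathcal E_B$ occurs. By \eqref{eq:round}, the event $\mathcal E_B$ implies that for some $g\in\mathcal G$, the average of $\re g$ over $S$ differs from $\mu(g)$ by more than $\eta/2$. Theorem~\ref{thm:hoeffding} and the choice of $k$ now give
\[\Pr[\mathcal E_B]\le(5T)^{4Q}\cdot2e^{-k\eta^2/8}\le\frac{\delta}{2m}.\qedhere\]
\end{proof}

The two lemmas yield the guarantee of Algorithm~\ref{alg:cf}.

\thmcf*
\begin{proof}
By Lemma~\ref{lem:acc}, with probability at least $1-\delta$ all checks are accurate, and then by Lemma~\ref{lem:few} the algorithm does not abort. At the last check of round $t$ we have $g_0(a)=\omega^{\langle a,f^{(t)}\rangle}$, so $\mu(g_0)=\phi_\mu(f^{(t)})$. The output is $\mu(g_H)$. Since this check is accurate and triggers no correction,
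\[|\mu(g_0)-\mu(g_H)|\le2\eta+\sum_{j=1}^H|y_{j-1}-y_j|\le(3H+2)\eta\le\alpha.\]

The algorithm stores $(H+1)k$ seeds of $s$ bits and as many complex numbers of $\bigO{\log\frac T\eta}$ bits, where $k=\bigO{\frac{H^4}{\alpha^4}\log\frac{m}{\alpha\delta}}$. Counters and arithmetic take a further $\poly\left(s,\log\frac{m}{\alpha\delta}\right)$ bits.
\end{proof}

\section{Adversarially Robust \texorpdfstring{$L_p$}{Lp} Estimation}
\label{sec:lp}
This section deduces Theorem~\ref{thm:lp} by choosing $\mu$. The steps are the standard ones for oblivious streams~\cite{Ind06,KNW10}, and we include them for completeness. We need two classical facts.

\begin{theorem}[Stable random variables, \cite{CMS76}]
\label{thm:stable}
Let $p\in(0,2]$, let $(u,v)$ be uniform on $(0,1)^2$, and put $\theta=\pi(u-\frac12)$. Then
\[X(u,v)=\frac{\sin(p\theta)}{(\cos\theta)^{1/p}}\left(\frac{\cos((1-p)\theta)}{\ln(1/v)}\right)^{(1-p)/p}\]
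satisfies $\E\big[e^{\sqrt{-1}\,\xi X}\big]=e^{-|\xi|^p}$ for all real $\xi$.
\end{theorem}

\begin{theorem}[Nisan's generator, \cite{Nis92}]
\label{thm:nisan}
For $n,N\ge2$, $b\ge1$, and $\beta\in(0,1)$, there is a generator that maps a seed of $s=\bigO{(b+\log\frac{nN}{\beta})\log n}$ bits to $n$ strings of $b$ bits, each computable in $\bigO{s}$ space, with the following property. For every branching program of width $N$ that reads the strings once and in order, the distributions of the final state on generated strings and on independent uniform strings are within total variation distance $\beta$.
\end{theorem}

Let $\mathcal R=\{1,2,4,\ldots,m^2\}$ be the set of \emph{scales}.

\begin{lemma}
\label{lem:dist}
For each $R\in\mathcal R$ and $\alpha\in(0,1)$, there is an $\bigO{\log^2\frac{nm}{\alpha}}$-explicit distribution $\mu_R$ such that $|\phi_{\mu_R}(f)-e^{-F_p(f)/R}|\le\alpha$ for all $f\in\Z^n$ with $\|f\|_1\le m$.
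\end{lemma}
\begin{proof}
Let $X_i=X(u_i,v_i)$ for independent uniform points $(u_i,v_i)$, $i\in[n]$. By Theorem~\ref{thm:stable}, the cosine of the angle $A=R^{-1/p}\sum_if_iX_i$ has mean $e^{-F_p(f)/R}$.

We first discretize. Let $N=\lceil32m/\alpha\rceil$, let $\gamma$ be the largest power of two that is at most $\frac{\alpha}{32n}$, and let $U=[\gamma,1-\gamma]^2$. On $U$, the quantities $\cos\theta$, $\cos((1-p)\theta)$, $v$, and $\ln(1/v)$ all lie in $[\gamma,1/\gamma]$, so $X$ and its first partial derivatives have magnitude at most $\gamma^{-\bigO{1}}$. Hence the leading $\bigO{\log\frac{nm}{\alpha}}$ bits of $u_i$ and $v_i$ suffice to decide, almost surely, whether $(u_i,v_i)\in U$, and if so to compute an integer $a_i$ with
\[\left|\frac{2\pi a_i}{N}-R^{-1/p}X_i\right|\le\frac{2\pi}{N}.\]
If $(u_i,v_i)\notin U$, put $a_i=0$. With probability at least $1-4n\gamma\ge1-\frac\alpha8$, all $n$ points lie in $U$, and then $\frac{2\pi\langle a,f\rangle}{N}$ is within $\frac{2\pi m}{N}\le\frac\alpha4$ of $A$. Thus the mean of $\cos\frac{2\pi\langle a,f\rangle}{N}$ is within $\frac\alpha4+2\cdot\frac\alpha8=\frac\alpha2$ of $e^{-F_p(f)/R}$.

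We now shorten the seed. For fixed $f$, a branching program of width $N$ computes $\langle a,f\rangle\bmod N$ by reading the bits behind $a_1,\ldots,a_n$ in order. Let $\mu_R$ be the distribution of $a\bmod N$ when these bits come from Theorem~\ref{thm:nisan} with $\beta=\frac\alpha4$. This changes the mean of the cosine by at most $2\beta=\frac\alpha2$.
\end{proof}

Algorithm~\ref{alg:lp} runs \RobustCF{} at every scale and reads the answer from a suitable one.

\begin{algorithm}[!htb]
\caption{Adversarially robust $F_p$ estimation}
\label{alg:lp}
\begin{algorithmic}[1]
\State For each $R\in\mathcal R$, start an independent copy of \RobustCF{} for $\mu_R$, with $\alpha=\frac{\eps}{100}$ and failure probability $\delta/|\mathcal R|$
\For{each update}
\State Pass the update to every copy, and let $Y_R$ be the output of copy $R$
\If{$Y_R\in\left[\frac13,\frac23\right]$ for some $R\in\mathcal R$}
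\State Output $\widehat F=R\ln(1/Y_R)$ for the least such $R$
\Else
\State Output $\widehat F=0$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\thmlp*
\begin{proof}
From the viewpoint of one copy, the adversary and the rest of Algorithm~\ref{alg:lp} together form an adaptive adversary with independent coins. So by Theorem~\ref{thm:cf}, Lemma~\ref{lem:dist}, and a union bound, with probability at least $1-\delta$ we have in every round
\[|Y_R-e^{-F/R}|\le2\alpha\le0.02\qquad\text{for all }R\in\mathcal R,\]
where $F$ is the current value of $F_p$. Assume this event holds.

If $F=0$, then every $Y_R$ is at least $0.98$ and the output is $0$. Otherwise $1\le F\le m^2$, so some scale satisfies $F\le R<2F$. At this scale $e^{-F/R}\in[0.36,0.61]$, and thus $Y_R\in[\frac13,\frac23]$. The algorithm therefore selects some scale $R$. For the selected scale, both $Y_R$ and $e^{-F/R}$ lie in $[0.3,0.7]$. In particular $F/R\ge\ln\frac{10}{7}>\frac13$, and the mean value theorem gives
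\[|\widehat F-F|=R\cdot\left|\ln Y_R-\ln e^{-F/R}\right|\le3F\cdot\frac{2\alpha}{0.3}=\frac{\eps}{5}\cdot F.\]
This leaves room to round the output to $\bigO{\log\frac m\eps}$ bits.

There are $2H+1$ copies, and by Theorem~\ref{thm:cf} and Lemma~\ref{lem:dist} each uses $\frac1{\eps^4}\cdot\polylog\left(\frac{nm}{\eps\delta}\right)$ bits.
\end{proof}

The theorem of Woodruff and Zhou is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:wz}]
Apply Theorem~\ref{thm:lp} with $\delta=\frac{1}{\poly(nm)}$ and report $\widehat F^{1/p}$. Since $p\ge1$, this value lies in $(1\pm\eps)\cdot\|f^{(t)}\|_p$. The space is $\poly\left(\frac1\eps,\log(nm)\right)$, which is within the stated bound because $c=\frac13+\frac{(8p-7)(p-1)}{(4p-3)(12p+3)}>0$ for $p\in[1,2]$.
\end{proof}

\end{document}
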